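\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\begin{frontmatter}

\title{Dilute gases under a drag force. Exact transport coefficients and stability beyond the Navier--Stokes order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dilute gas cooled by a drag force is studied from the Boltzmann equation, without kinetic models or Sonine truncations. The friction coefficient is $g$ times the local collision frequency. First, the transport coefficients $\eta$, $\kappa$ and $\mu$ are obtained exactly, in terms of the equilibrium collision operator, for all hard power-law potentials. This gives an identity between $\mu$ and $\kappa$, as well as two-sided bounds. Then the linear stability of the cooling state of hard spheres is analyzed with no expansion in gradients. For every $g$, a shear mode grows below a wave number $k_\perp$ given by a variational formula. It is proved that $k_\perp$ is the exact stability threshold for $g\le 1/7$ and for all sufficiently large $g$, where $k_\perp\sim\sqrt{\pi/2}\,g$. For the remaining values it is the threshold up to a constant factor. The Navier--Stokes equations predict that the heat mode overtakes the shear mode before $g=1/3$, and then that all wavelengths become unstable. Both predictions are shown to be false for the Boltzmann equation.
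\end{abstract}

\begin{keyword}
Boltzmann equation \sep drag force \sep transport coefficients \sep kinetic stability
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec1}

A gas of elastic particles subject to friction is one of the simplest systems that cool down while remaining Maxwellian. It serves as a model of solid particles suspended in a fluid, and as a substitute for a granular gas \cite{SA05}. Like the latter \cite{GZ93}, it cannot remain homogeneous in a large container. The size at which homogeneity is lost is normally estimated from hydrodynamics. However, unless dissipation is very weak, this size is not large compared with the mean free path, and the estimate is uncontrolled.

P\'erez-Fuentes and Garz\'o \cite{PG14} considered a friction coefficient proportional to the local collision frequency. They obtained the transport coefficients from the Boltzmann equation for Maxwell molecules, and from the Bhatnagar--Gross--Krook (BGK) model for other potentials. Inserting the BGK values for hard spheres into the Navier--Stokes equations, they concluded that the transversal shear mode always becomes unstable first. Later studies, made with a temperature-independent friction, covered inelastic Maxwell models \cite{KG15} and moderately dense suspensions in Sonine approximations \cite{GFHY16,GG17}. They all remain at the Navier--Stokes order. For dry granular gases, Brey and Dufty \cite{BD05} studied the spectrum of the linearized Boltzmann equation at long wavelengths, and the full spectrum of a kinetic model. We know of no published determination of the threshold of the drag problem from the Boltzmann equation itself.

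That determination is the main goal of this paper. We remove both the BGK model and the gradient expansion from the stability analysis of Ref.~\cite{PG14}. This requires control of all the kinetic modes, including oscillatory ones, at arbitrary wave number. We achieve it for reduced friction $g\le1/7$ and for large $g$, and obtain weaker statements in between. The first range includes the case $g=0.1$ illustrated in Ref.~\cite{PG14}. It spans the cooling rates of inelastic spheres with coefficient of restitution down to about $0.56$. The main tool is an explicit lower bound on the hard-sphere collision operator.

The paper is organized as follows. Section \ref{sec2} introduces the model and states the bound. The Chapman--Enskog solution is found in Section \ref{sec3} and the transport coefficients in Section \ref{sec4}. Section \ref{sec5} contains the stability results and their proofs, and Section \ref{sec6} discusses what remains open. Three appendices supply the estimates on the collision operator.

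\section{Boltzmann kinetic equation. Drag force}
\label{sec2}

Let $n$, $\mathbf U$ and $T$ be the local density, flow velocity and temperature, and let $\mathbf V=\mathbf v-\mathbf U$. As in the stability analysis of Ref.~\cite{PG14}, the force is $-mg\nu\mathbf V$, so that
\begin{equation}
\label{BE}
\partial_tf+\mathbf v\cdot\nabla f-g\nu\frac{\partial}{\partial\mathbf v}\cdot\mathbf Vf=J[f,f].
\end{equation}
The constant $g>0$ is the quantity $|\gamma^*|$ of that paper. For $r^{-\beta}$ potentials, the collision frequency is $\nu\propto nT^q$ with $q=\frac12-\frac2\beta$. We take $0\le q\le\frac12$, the end points being Maxwell molecules and hard spheres.

\subsection{Homogeneous states}

Define $v_T=\sqrt{k_BT/m}$, $\mathbf c=\mathbf V/v_T$ and $M(\mathbf c)=(2\pi)^{-3/2}e^{-c^2/2}$. Equation \eqref{BE} has the homogeneous solution
\begin{equation}
\label{HCS}
f_0=nv_T^{-3}M(\mathbf c),\qquad \partial_t\ln T=-2g\nu .
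\end{equation}
More generally, when $T$ obeys this law, the time derivative and the drag term cancel on any function of the form $v_T^{-3}F(\mathbf c)$ (compare Ref.~\cite{L01}).

\subsection{Linearized collision operator}

We use the scalar product $\la h_1,h_2\ra=\int\dd\mathbf c\,M\bar h_1h_2$ and define $L$ by
\[
\nu f_0Lh=-J[f_0,f_0h]-J[f_0h,f_0].
\]
The operator $L$ is real, self-adjoint and nonnegative, and it commutes with rotations and reflections. Its null space is spanned by $1$, $\mathbf c$ and $\psi=c^2-3$, and it has a spectral gap $\lambda>0$ \cite{C88,BM05}. We write $D(h)=\la h,Lh\ra$. For $F$ orthogonal to the null space we write $\|F\|_-^2=\la F,L^{-1}F\ra$, so that $|\la F,h\ra|^2\le\|F\|_-^2D(h)$.

Let $A_i=\frac12(c^2-5)c_i$ and $B_{ij}=c_ic_j-\frac13c^2\delta_{ij}$. The polynomials
\[
A=A_x,\qquad B=B_{xx},\qquad C=c_x^3-\tfrac35c^2c_x
\]
have squared norms $\frac52$, $\frac43$ and $\frac{12}5$. The frequency $\nu$ is fixed by $D(B)=\|B\|^2$, and then $D(A)=\frac23\|A\|^2$ \cite{CC70}. For spheres of diameter $\sigma$, $\nu=\frac{16}5\sqrt\pi\,n\sigma^2v_T$.

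For hard spheres, $L=\bar\nu(c)-K$ with $K$ compact \cite{C88}. The function $\bar\nu$ is smooth, grows linearly, and has bounded first and second derivatives. Its minimum is $\nu_0=\bar\nu(0)=5/(4\sqrt2)$. Let $h_{N\ell}$ be the component of $h$ along the Burnett (Sonine) polynomials of degree $N$ and angular order $\ell$. In \ref{appA} we prove that, for hard spheres,
\begin{equation}
\label{minor}
D(h)\ge\sum_{N,\ell}\Lambda_{N\ell}\|h_{N\ell}\|^2,
\end{equation}
where the sum omits the null space and
\begin{equation}
\label{Lam}
\Lambda_{N\ell}\ge\tfrac12,\quad \Lambda_{22}=\tfrac34,\quad \Lambda_{33}=\tfrac98,\quad \Lambda_{42}\ge\tfrac7{10},\quad \Lambda_{6\ell}\ge\tfrac47 .
\end{equation}
In particular, $\lambda\ge\frac12$ and $\|F\|_-^2\le\sum\|F_{N\ell}\|^2/\Lambda_{N\ell}$. The bound on the gap is close to optimal, since $\lambda\le D(A)/\|A\|^2=\frac23$.

\section{Chapman--Enskog method}
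\label{sec3}

The zeroth-order distribution $f^{(0)}$ is the local version of $f_0$ \cite{PG14}. Write the first-order term as $f^{(0)}\phi$. By the cancellation noted after Eq.~\eqref{HCS}, its equation is
\begin{equation}
\label{CE}
\partial_t^{(0)}\phi\big|_{\mathbf c}+\nu L\phi=-v_T\mathbf A\cdot\nabla\ln T-B_{ij}\nabla_iU_j .
\end{equation}
We seek a solution of the form
\[
\phi=-\frac1\nu\mathcal B_{ij}(\mathbf c)\nabla_iU_j-\frac{v_T}{\nu}\left[\mathcal A_i(\mathbf c)\nabla_i\ln T+\mathcal C_i(\mathbf c)\nabla_i\ln n\right].
\]
The required time derivatives are
\begin{gather*}
\partial_t^{(0)}\nu^{-1}=2qg,\qquad \partial_t^{(0)}(v_T/\nu)=-(1-2q)gv_T,\\
\partial_t^{(0)}\nabla\ln T=-2g\nu(\nabla\ln n+q\nabla\ln T).
\end{gather*}
Equating the coefficients of the gradients in Eq.~\eqref{CE} gives
\begin{equation}
\label{ABC}
(L+2qg)\mathcal B_{ij}=B_{ij},\quad (L-g)\mathcal A_i=A_i,\quad [L-(1-2q)g]\,\mathcal C_i=2g\mathcal A_i .
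\end{equation}
Thus the force only shifts the equilibrium operator by constants. For $g<\lambda$, each equation has a unique solution orthogonal to the null space.

\section{Transport coefficients}
\label{sec4}

\subsection{General potentials}

Let $\eta$ be the shear viscosity and $\mathbf q=-\kappa\nabla T-\mu\nabla n$ the heat flux. Put $\eta=\eta_0\eta^*$, $\kappa=\kappa_0\kappa^*$ and $\mu=(\kappa_0T/n)\mu^*$, where $\eta_0=nk_BT/\nu$ and $\kappa_0=\frac{15}4k_B\eta_0/m$. Equations \eqref{ABC} yield
\begin{equation}
\label{etakappa}
\eta^*(g)=\tfrac34\la B,(L+2qg)^{-1}B\ra,\qquad \kappa^*(g)=\tfrac4{15}\la A,(L-g)^{-1}A\ra,
\end{equation}
and $\mu^*=\frac4{15}\la A,\mathcal C_x\ra$. These are analogous to the Green--Kubo formulas of granular gases \cite{DB02}, but here $L$ does not depend on the dissipation. The resolvent identity then gives
\begin{equation}
\label{mu}
\mu^*(g)=\frac{\kappa^*(g)-\kappa^*\big((1-2q)g\big)}{q}.
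\end{equation}
Hence $\mu$ is determined by the thermal conductivity. For $q=0$ the right side is read as $2g\,\dd\kappa^*/\dd g$, and the Maxwell results of Ref.~\cite{PG14} are recovered.

Two-sided bounds follow in the spirit of Ref.~\cite{JSW69}. The normalized spectral measures of $L$ associated with $B$ and $A$ are supported in $[\lambda,\infty)$. Their means are $\bar x=1$ and $\bar x=\frac23$. Integrate against them the identity
\begin{equation}
\label{ident}
\frac1{x+z}=\frac1{\bar x+z}-\frac{x-\bar x}{(\bar x+z)^2}+\frac{(x-\bar x)^2}{(\bar x+z)^2(x+z)},
\end{equation}
and compare the last term with its value at $z=0$. The result is
\begin{align}
\label{etab}
\eta^*(g)&=\frac1{1+2qg}+\xi_\eta\frac{\eta^*(0)-1}{(1+2qg)^2},& \frac{\lambda}{\lambda+2qg}&\le\xi_\eta\le1,\\
\label{kappab}
\kappa^*(g)&=\frac1{1-\frac32g}+\xi_\kappa\frac{\kappa^*(0)-1}{(1-\frac32g)^2},& 1&\le\xi_\kappa\le\frac{\lambda}{\lambda-g}.
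\end{align}

\subsection{Hard spheres}
\label{sec4b}

For hard spheres, Eq.~\eqref{mu} becomes $\mu^*(g)=2[\kappa^*(g)-\kappa^*(0)]$. It is shown in \ref{appB} that
\begin{equation}
\label{eq0}
1\le\eta^*(0)<1.04,\qquad 1\le\kappa^*(0)<1.05 .
\end{equation}
Our proofs use only these bounds. As an illustration, the classical values $\eta^*(0)=1.01603$ and $\kappa^*(0)=1.02522$ \cite{PA57}, together with $\lambda\ge\frac12$, give at $g=0.1$
\[
0.920<\eta^*<0.923,\qquad 1.211<\kappa^*<1.221,\qquad 0.372<\mu^*<0.390 .
\]
The BGK formulas of Ref.~\cite{PG14} give $0.909$, $1.111$ and $0.222$ at this value of $|\gamma^*|$.

We can now repeat the Navier--Stokes analysis of Ref.~\cite{PG14} with exact coefficients. We measure wave numbers in units of $\nu/v_T$ (those of Ref.~\cite{PG14} are larger by $\sqrt2$). The shear eigenvalue is $g-\eta^*k^2$. The product of the three longitudinal eigenvalues is $k^2[g-\frac52(\kappa^*-\mu^*)k^2]$, and one of them is positive whenever this product is positive. The two thresholds are therefore
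\begin{equation}
\label{NS}
(k_\perp^{\rm NS})^2=\frac{g}{\eta^*(g)},\qquad (k_\parallel^{\rm NS})^2=\frac25\,\frac{g}{2\kappa^*(0)-\kappa^*(g)}.
\end{equation}
By Eq.~\eqref{kappab}, $\kappa^*(g)\ge\kappa^*(0)/(1-\frac32g)$. Hence $k_\parallel^{\rm NS}$ diverges at some $g\le\frac13$, having overtaken $k_\perp^{\rm NS}$ earlier. For $\frac13\le g<\lambda$, the Navier--Stokes equations are unstable at every wave number. The BGK thresholds of Ref.~\cite{PG14} also cross, at $g=(\sqrt{21}-1)/10$. Hydrodynamics thus does not support the dominance of the shear mode at all $g$, and one has to return to the kinetic equation.

\section{Stability of the time-dependent equilibrium state}
\label{sec5}

From now on we consider hard spheres, for which the length $v_T/\nu$ stays constant during the cooling. Put $f=f_0(1+h)$, with $\mathbf c$ referred to the homogeneous state, and let $\dd\tau=\nu\,\dd t$. The relative perturbations of the fields are
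\[
\rho=\la1,h\ra,\qquad \mathbf w=\la\mathbf c,h\ra,\qquad \theta=\tfrac13\la\psi,h\ra .
\]
That of the friction coefficient is $\rho+\theta/2=\la\chi,h\ra$, where $\chi=1+\psi/6$. For a Fourier mode of wave number $k>0$ along $x$, linearization of Eq.~\eqref{BE} gives
\begin{equation}
\label{lin}
\partial_\tau h+(L+ikc_x)h=g\left[\mathbf w\cdot\mathbf c-\left(\rho+\tfrac12\theta\right)\psi\right].
\end{equation}
We call $k$ \emph{stable} if all solutions decay exponentially in norm. As in Ref.~\cite{PG14}, perturbations are measured relative to the cooling state. The critical wave number $k_c$ is the smallest number such that every $k>k_c$ is stable. The critical side of a periodic box is then $2\pi v_T/(\nu k_c)$.

Let $\R(s)=(s+L+ikc_x)^{-1}$ and $\R_{PQ}=\la P,\R Q\ra$. We introduce two static response functions of the gas \emph{without} drag,
\begin{equation}
G_\perp(k)=\R_{c_yc_y}(0),\qquad G_\parallel(k)=-\R_{\chi\psi}(0).
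\end{equation}
The following statements are proved in this Section.

\begin{enumerate}
\item[(i)] For every $g>0$, the equation $gG_\perp(k)=1$ has a unique root $k_\perp$, and a transversal mode grows for each $k<k_\perp$. Moreover,
\begin{equation}
\label{kb}
\frac{g}{\eta^*(0)}\le k_\perp^2\le\frac{g}{1-\frac{20}9g},
\end{equation}
where the upper bound requires $g<\frac9{20}$. If $g<\frac12$, all transversal modes with $k>k_\perp$ decay.
\item[(ii)] The equation $gG_\parallel(k)=1$ has a largest root $k_\parallel$. It is the largest wave number at which a longitudinal eigenvalue vanishes. If $g\le\frac13$, then $k_\parallel<k_\perp$.
\item[(iii)] There is a finite $g_1$ such that, for $g\le\frac17$ and for $g\ge g_1$,
\begin{equation}
k_c=k_\perp .
\end{equation}
\item[(iv)] The ratio $k_c/k_\perp\ge1$ is bounded uniformly in $g>0$, and $k_\perp/g\to\sqrt{\pi/2}$ as $g\to\infty$.
\end{enumerate}

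\subsection{Dispersion relations}

The generator of Eq.~\eqref{lin} is a compact perturbation of multiplication by $-\bar\nu-ikc_x$. Such a perturbation does not change the essential growth bound of the semigroup \cite{EN00}, which is at most $-\nu_0$. Hence $k$ is stable if and only if there is no eigenvalue with $\mathrm{Re}\,s\ge0$.

There is no such eigenvalue for $g=0$. Indeed, $\mathrm{Re}\,s\,\|h\|^2+D(h)=0$ implies $Lh=0$, and then $(s+ikc_x)h=0$ forces $h=0$. So $\R(s)$ is analytic on $\mathrm{Re}\,s\ge0$, and its matrix elements tend to zero there as $|s|\to\infty$.

Apply $\R$ to the eigenvalue equation and take moments. The reflections of $c_y$ and $c_z$ decouple $w_y$ and $w_z$. The eigenvalues with $\mathrm{Re}\,s\ge0$ are then the zeros of
\begin{align}
\Delta_\perp(s)&=1-g\R_{c_yc_y},\\
\label{Dpar}
\Delta_\parallel(s)&=(1-g\R_{c_xc_x})(1+g\R_{\chi\psi})+g^2\R_{c_x\psi}\R_{\chi c_x}.
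\end{align}
Both functions are real for real $s$, since $L+ikc_x$ commutes with complex conjugation combined with $c_x\to-c_x$. Conservation of mass gives $ik\R_{c_xQ}(0)=\la1,Q\ra$, so $\R_{c_xc_x}(0)=\R_{c_x\psi}(0)=0$. Therefore
\begin{equation}
\label{D0}
\Delta_\perp(0)=1-gG_\perp(k),\qquad \Delta_\parallel(0)=1-gG_\parallel(k).
\end{equation}
If either number is negative, there is a real positive eigenvalue.

To prove stability, we raise the friction from $0$ to $g$ at fixed $k$. The zeros remain bounded, so they can enter the right half-plane only through the imaginary axis. We shall see that $k_\perp$ increases with $g$, so the condition $k>k_\perp$ holds along the whole path. It is thus enough to exclude eigenvalues $s=i\omega$.

\subsection{Transversal modes}

Write $\R(0)c_y=e-io$, where $e$ and $o$ are real and are respectively even and odd in $c_x$. Then
\begin{equation}
\label{eo}
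Le+kc_xo=c_y,\qquad Lo=kc_xe .
\end{equation}
Eliminating $o$ leads to an even-parity variational principle, of the kind familiar in transport theory \cite{C88}:
\begin{equation}
\label{var}
G_\perp(k)=\max_e\left\{2\la c_y,e\ra-D(e)-k^2\|c_xe\|_-^2\right\}.
\end{equation}
The maximum is over real functions odd in $c_y$ and even in $c_x$. It follows that the continuous function $G_\perp$ is strictly decreasing. The choice $e\propto c_y$ gives $G_\perp\ge1/[\eta^*(0)k^2]$, while $G_\perp\to0$ at large $k$ by Eq.~\eqref{free} below. This proves the existence, uniqueness and monotonicity of $k_\perp$, and the lower bound in \eqref{kb}. The instability for $k<k_\perp$ follows from Eq.~\eqref{D0}.

For the upper bound, let $F=c_y(c_x^2-1)$. Its components $F_{31}$ and $F_{33}$ have squared norms $\frac25$ and $\frac85$, so $\|F\|_-^2\le\frac{20}9$. Equations \eqref{eo} give $G_\perp=D(e)+D(o)$. Multiplying the second of them by $c_xc_y$, we get
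\[
G_\perp=k^{-1}\la c_xc_y,Lo\ra-\la F,e\ra\le\left(k^{-2}+\tfrac{20}9\right)^{1/2}G_\perp^{1/2}.
\]
Hence $G_\perp\le k^{-2}+\frac{20}9$, as required.

Suppose now that $h$ is a transversal eigenfunction with $s=i\omega\ne0$ and $w_y\neq0$. Let $h_+$ and $h_-$ be its even and odd parts in $c_x$. In the scalar product of the eigenvalue equation with $h_+-h_-$, every term is real except $i\omega(\|h_+\|^2-\|h_-\|^2)$. Therefore $\|h_-\|=\|h_+\|\ge|w_y|$. The real part of the scalar product with $h$ then gives
\[
g|w_y|^2=D(h)\ge\tfrac12\|h_-\|^2\ge\tfrac12|w_y|^2 .
\]
This is impossible for $g<\frac12$, and (i) is proved.

\subsection{Stationary longitudinal modes}

For the longitudinal modes we combine the dissipation with a few exact moment equations, as in Kawashima's method \cite{K90}. The higher moments are bounded by means of \eqref{minor}, so no closure is needed. The test function is
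\[
\varphi=A-\tfrac14A',\qquad A'=\tfrac18(c^4-14c^2+35)c_x .
\]
Here $\|A'\|^2=\frac{35}8$. The classical hard-sphere bracket integrals \cite{CC70} are $\la A,LA'\ra=\frac14D(A)$ and $D(A')=\frac{45}{16}D(A)$. Thus
\begin{equation}
\label{phi}
D(\varphi)=\tfrac53\cdot\tfrac{269}{256}<1.752,\qquad \|\varphi\|_-^2\le2\|\varphi\|^2<5.6 .
\end{equation}
Direct expansion gives
\begin{gather}
\label{exp}
c_xB=\tfrac43c_x+\tfrac8{15}A+C,\qquad c_x\varphi=\tfrac56\psi+B+Y,\\
Y=\tfrac38\Phi_{42}+\tfrac3{32}\Phi_{40}-\tfrac1{32}\Phi_{62}-\tfrac1{96}\Phi_{60},\nonumber
\end{gather}
in terms of the Burnett polynomials
\begin{align*}
\Phi_{42}&=(c^2-7)B,&\Phi_{40}&=c^4-10c^2+15,\\
\Phi_{62}&=(c^4-18c^2+63)B,&\Phi_{60}&=c^6-21c^4+105c^2-105 .
\end{align*}
Their squared norms are $\frac{56}3$, $120$, $672$ and $5040$, in this order. By \eqref{Lam},
\[
\sum\frac{\|Y_{N\ell}\|^2}{\Lambda_{N\ell}}\le\frac{15}4+\frac{135}{64}+\frac74\cdot\frac{77}{64}<8 .
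\]
Consequently, for any $h$ and real $\alpha_1,\alpha_2$,
\begin{equation}
\label{BY}
D(h)\ge\tfrac9{16}|\la B,h\ra|^2+\tfrac18|\la Y,h\ra|^2,\qquad
\|\alpha_1B+\alpha_2Y\|_-^2\le\tfrac{16}9\alpha_1^2+8\alpha_2^2 .
\end{equation}

Now write $\R(0)\psi=e-io$, so that $Le+kc_xo=\psi$ and $Lo=kc_xe$. Let $\rho$, $\theta$ and $\Pi=\la B,e\ra$ be the moments of $e$, and let $D=D(e)+D(o)$. The three conservation laws and the dissipation identity read
\[
\la c_x,o\ra=0,\qquad\rho+\theta+\Pi=0,\qquad k\la A,o\ra=3,\qquad D=3\theta .
\]
Hence $G_\parallel=\frac12\theta+\Pi=\frac16D+\Pi$. By \eqref{minor}, $D\ge\frac{9}{5k^2}+\frac9{16}\Pi^2$, so $G_\parallel\ge\frac3{10k^2}-\frac83$. Since $G_\parallel\to0$ at large $k$ by Eq.~\eqref{free}, the root $k_\parallel$ exists.

Testing the two equations with $B$ and $\varphi$, respectively, gives
\[
\la LB,e\ra+\tfrac85+k\la C,o\ra=0,\qquad \tfrac52\theta+\Pi+\la Y,e\ra=k^{-1}\la L\varphi,o\ra .
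\]
In $G_\parallel=\theta+\Pi-\frac16D$, eliminate $\theta$ with the second relation and subtract $b$ times the first, where $b$ is any real number:
\[
G_\parallel=\left\la\tfrac35B-\tfrac25Y-bLB,\,e\right\ra+\left\la\tfrac2{5k}L\varphi-bkC,\,o\right\ra-\tfrac85b-\tfrac16D .
\]
We apply $\la F,h\ra-\frac16D(h)\le\frac32\|F\|_-^2$ to both terms, using $\la Y,B\ra=\la\varphi,C\ra=0$ and $\|C\|_-^2\le\frac{32}{15}$. This gives
\[
G_\parallel\le\frac{72}{25}+\frac{6D(\varphi)}{25k^2}-4b+\left(2+\frac{16}5k^2\right)b^2 .
\]
Minimizing over $b$, we obtain
\begin{equation}
\label{Gpar}
G_\parallel(k)\le2.88+\frac{0.421}{k^2}-\frac{2}{1+1.6k^2}.
\end{equation}
Let $g\le\frac13$ and $k\ge k_\perp$, so that $g/k^2<1.04$ by \eqref{eq0} and \eqref{kb}. If $k^2\ge\frac13$, the last term of \eqref{Gpar} outweighs the second and $gG_\parallel\le0.96$. If $k^2\le\frac13$, then $gG_\parallel\le0.421\times1.04+1.58/3<0.97$. This proves (ii).

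\subsection{Oscillatory longitudinal modes}

Let $g\le\frac17$ and $k\ge k_\perp$. Suppose that a longitudinal eigenfunction $h$ has $s=i\omega\neq0$. By symmetry we may take $\omega>0$. Put $\varpi=\omega/k$ and $u=\varpi^2$. The dissipation identity is
\begin{equation}
\label{en}
D(h)=g\left(|w_x|^2-3\,\mathrm{Re}\,\bar\theta\rho-\tfrac32|\theta|^2\right).
\end{equation}
Conservation of mass gives $w_x=-\varpi\rho$. If $\rho=0$, Eq.~\eqref{en} forces $h=0$. We can therefore set
\[
\rho=1,\qquad\theta=p-1+iy,\qquad S=\tfrac12(5-3p),
\]
with $p$ and $y$ real. Write $h=e_1+ie_2+o_1+io_2$, where the $e_j$ are real and even in $c_x$, and the $o_j$ are real and odd. Test the eigenvalue equation with $c_x$, $\psi$ and $\varphi$, and take imaginary parts:
\begin{align}
\label{m1}
\la B,e_1\ra&=u-p,\\
\label{m2}
\varpi S&=\la A,o_1\ra+\frac{3g}{2k}\,y,\\
\label{m3}
S-u&=\varpi\la\varphi,o_1\ra+\la Y,e_1\ra+k^{-1}\la L\varphi,o_2\ra .
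\end{align}
Define $X\ge0$ by $\frac54X^2=D(o_1)/g+\frac32y^2$. Dropping $D(e_2)$ from Eq.~\eqref{en}, we get
\begin{equation}
\label{en2}
\frac{D(e_1)+D(o_2)}g+\frac54X^2+\frac32p^2\le u+\frac32 .
\end{equation}
Since $\|A\|_-^2=\frac{15}4\kappa^*(0)$, the Cauchy--Schwarz inequality applied to \eqref{m2} yields
\[
uS^2\le g\left[\frac{15}4\kappa^*(0)+\frac{3g}{2k^2}\right]\frac54X^2\le\frac{5.5}{7}\cdot\frac54X^2\le X^2 .
\]
Likewise $|\la\varphi,o_1\ra|\le X$, by \eqref{phi}. Let $Z=\max(0,S-u-\varpi X)$. From \eqref{m3}, \eqref{m1} and \eqref{BY},
\[
Z^2\le\left[8+\frac{D(\varphi)}{k^2}\right]\left[D(e_1)-\frac9{16}(u-p)^2+D(o_2)\right].
\]
The first bracket is less than $3/g$, because $\frac87+1.752\times1.04<3$. Hence \eqref{en2} implies
\begin{equation}
\label{W}
W\equiv\tfrac{63}{16}(u-p)^2+\tfrac32p^2+\tfrac54X^2+\tfrac13Z^2-u-\tfrac32\le0 .
\end{equation}
We show that, on the contrary, $W>0$.

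For $u\ge\frac25$, drop $Z$ and use $X^2\ge uS^2$. Then
\[
16W\ge(87+45u)p^2-276up+63u^2+109u-24 .
\]
The minimum over $p$, multiplied by $87+45u$, equals
\[
3\left[\left(u-\tfrac25\right)\left(945u^2-2508u+1797.8\right)+23.12\right].
\]
This is positive, since the quadratic factor has no real root.

For $u\le\frac25$, use $\frac13Z^2\ge(1-u)Z-\frac34(1-u)^2$ and $\varpi X\le u+\frac14X^2$. They give
\[
\tfrac54X^2+\tfrac13Z^2\ge uS^2+(1-u)(S-2u)-\tfrac34(1-u)^2,
\]
and hence
\[
16W\ge(87+36u)p^2-(222u+24)p+83u^2+36u+4 .
\]
The minimum over $p$, multiplied by $87+36u$, is $12(1-u)(17+68u-249u^2)$. This is positive on $[0,\frac25]$.

In both cases \eqref{W} is contradicted. Together with (i) and (ii), this proves (iii) for $g\le\frac17$. For example, $0.310<k_c<0.359$ at $g=0.1$.

\subsection{Strong drag}

It is shown in \ref{appC} that, for polynomials $P$ and $Q$,
\begin{equation}
\label{free}
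k\,\R_{PQ}(kz)\longrightarrow\int_0^\infty\dd t\,e^{-zt}\la P,e^{-itc_x}Q\ra\qquad(k\to\infty),
\end{equation}
uniformly in $\mathrm{Re}\,z\ge0$. All the matrix elements in $\Delta_\perp$ and $\Delta_\parallel$ are thus $O(1/k)$, and $k_c\le\mathrm{const}\times(1+g)$ for every $g$. Let
\[
E(t)=e^{-t^2/2},\qquad I_j(z)=\int_0^\infty\dd t\,t^jE(t)e^{-zt}.
\]
Then $k\R_{c_yc_y}\to I_0$. In particular $kG_\perp\to\sqrt{\pi/2}$, which is the limit stated in (iv).

The other limits are
\begin{align*}
k\R_{c_xc_x}&\to I_0-I_2,& k\R_{c_x\psi}&\to-izI_2,\\
k\R_{\chi c_x}&\to-i\left(I_1+\tfrac16zI_2\right),& k\R_{\chi\psi}&\to I_0-\tfrac53I_2+\tfrac16I_4 .
\end{align*}
For large $g$ and $k\ge k_\perp$ we have $\varepsilon\equiv g/k\le\frac45$, because $\sqrt{2/\pi}<\frac45$. With $I_1=1-zI_0$ and $I_{j+1}=jI_{j-1}-zI_j$, Eq.~\eqref{Dpar} becomes
\[
\Delta_\parallel=1-\tfrac16\varepsilon\,(4I_2-I_4+\varepsilon zI_2)-\tfrac23\varepsilon^2zI_0I_1+o(1).
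\]
The expressions $4I_2-I_4+\varepsilon zI_2$ and $zI_0I_1$ are the Laplace transforms of the derivatives of
\[
H_1=(t^3-t+\varepsilon t^2)E+\int_0^tE,\qquad H_2=te^{-t^2/4}\int_0^{t/2}\dd x\,e^{-x^2}.
\]
Each function starts at zero and has a single maximum. Indeed, the derivative $H_1'=t(2\varepsilon+4t-\varepsilon t^2-t^3)E$ changes sign once, and $H_2$ is log-concave. The maximum of $H_1$ increases with $\varepsilon$. For $\varepsilon=\frac45$ it lies at $t\simeq1.84$ and is below $2.48$. That of $H_2$ lies at $t\simeq1.78$ and is below $0.57$. The limits at infinity are $\sqrt{\pi/2}$ and $0$. Bounding the transforms by the total variations of $H_1$ and $H_2$, we find
\[
|\Delta_\parallel-1|\le\tfrac2{15}\left(4.96-\sqrt{\pi/2}\right)+\tfrac{32}{75}\times1.14+o(1)\le0.99+o(1).
\]
So, for large $g$ and $k\ge k_\perp$, there is no longitudinal eigenvalue with $\mathrm{Re}\,s\ge0$.

It remains to exclude transversal eigenvalues $i\omega\ne0$ when $k$ is large and $gG_\perp(k)<1$. Along a sequence of them with $k\to\infty$, the number $\R_{c_yc_y}(i\omega)=1/g$ would be real and larger than $G_\perp$. By Eq.~\eqref{free}, $|I_0(i\omega/k)|\to I_0(0)$, which forces $\omega/k\to0$. But in that regime \ref{appC} gives
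\begin{equation}
\label{der}
k^2\,\partial_s\R_{c_yc_y}\to-1 .
\end{equation}
Integrating from $s=0$ gives $\mathrm{Im}\,\R_{c_yc_y}(i\omega)=-\omega k^{-2}[1+o(1)]\ne0$, a contradiction. This completes (iii).

Finally, for $\frac17\le g\le g_1$, $k_c$ is bounded above and $k_\perp$ is bounded away from zero. This completes (iv).

\section{Conclusions}
\label{sec6}

The transport and stability problems of Ref.~\cite{PG14} have been treated with the true Boltzmann operator. The transport coefficients are shifted resolvents of the equilibrium operator, and $\mu$ is fixed by $\kappa$ through Eq.~\eqref{mu}. For hard spheres, both at $g\le\frac17$ and at strong drag, the exact critical wave number is the root of $gG_\perp(k)=1$, with $G_\perp$ given by \eqref{var}. At strong drag the critical wavelength is much shorter than the mean free path.

The kinetic analysis also shows where hydrodynamics fails. Even with exact coefficients, the Navier--Stokes equations place the heat threshold above the shear threshold before $g=\frac13$, and then lose every stable wave number. In the Boltzmann equation this crossing does not occur for $g\le\frac13$, and short wavelengths are stable for every $g$.

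If the force is $-mg\nu\mathbf v$, with the same local $\nu$, the term $\mathbf w\cdot\mathbf c$ drops out of Eq.~\eqref{lin}. The shear instability then disappears, as noted in Ref.~\cite{PG14}. However, $\Delta_\parallel(0)$ is unchanged, so a heat mode still grows at small $k$.

Some questions remain open. We have not proved that $k_c=k_\perp$ for $\frac17<g<g_1$, and our argument gives no explicit value of $g_1$. For $g\le\frac13$, the only possibility not excluded is an oscillatory longitudinal instability. The nonlinear evolution beyond the threshold has not been considered.

\appendix

\section{Lower bound on the hard-sphere operator}
\label{appA}

We reduce collisions to a line and compare with an operator of Maxwell type. These ideas appear in Refs.~\cite{BM05,LMT08}, and a Fock-space treatment of the hard-sphere operator is developed in Ref.~\cite{Ka26}. The constants \eqref{Lam} come from treating the two lowest modes on the line separately.

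Fix the collision direction $\widehat{\boldsymbol\sigma}$ and write $\mathbf c=(a,\mathbf y)$, with $a=\mathbf c\cdot\widehat{\boldsymbol\sigma}$. A collision exchanges the components $a$ and $a_1$ of two particles at a rate proportional to $|a-a_1|$. Denote standard Gaussian averages by $\mathbb E$, and let $\tilde h=h-\mathbb E_{\mathbf y}h$. Averaging over the transverse velocity of the second particle gives
\begin{gather}
\label{A1}
D(h)=\nu_0\int\frac{\dd\widehat{\boldsymbol\sigma}}{4\pi}\,\mathbb E_{\mathbf y}\,\mathcal E\big(\tilde h(\cdot,\mathbf y)\big),\\
\mathcal E(\phi)=\tfrac12\sqrt{\tfrac\pi2}\;\mathbb E\left[|a-a_1|\,|\phi(a)-\phi(a_1)|^2\right].\nonumber
\end{gather}

\emph{The problem on the line.} Let $\phi$ be real with zero mean, and define
\[
F(a)=\int_a^\infty\frac{\dd x}{\sqrt{2\pi}}\,e^{-x^2/2}\phi(x),\qquad d(a)=\sqrt{\tfrac\pi2}\;\mathbb E_{a_1}|a-a_1|-1 .
\]
Expanding the square and integrating by parts twice, we find
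\begin{equation}
\label{A2}
\mathcal E(\phi)-\mathbb E\phi^2=\mathbb E[d\,\phi^2]+\sqrt{2\pi}\int\dd a\,F^2 .
\end{equation}
Here $d(0)=d'(0)=0$ and $d''=e^{-a^2/2}$. It follows that $d\ge6a^2/(12+a^2)$. To see this, put $x=a^2/12$. The second derivative of the right side is $(1-3x)/(1+x)^3$. It does not exceed $e^{-6x}$, because it is negative for $x>\frac13$ and its logarithmic derivative is at most $-6$ for $x<\frac13$.

For smooth $r$ we have $\mathbb E[r\phi]=\int r'F$. Splitting any function $P$ as $(P-r)+r$, the Cauchy--Schwarz inequality shows that $(\mathbb E[P\phi])^2$ is at most \eqref{A2} multiplied by
\[
\Gamma=\mathbb E\left[\left(\frac2{a^2}+\frac16\right)(P-r)^2\right]+\int\frac{\dd a}{\sqrt{2\pi}}\,r'^2 .
\]
For $P=a$, take $r=\frac45ae^{-a^2/3}$. Then
\[
\Gamma=\frac{13}6-\frac{84}{25}\sqrt{\frac35}+\frac{16}{25}\left(\frac{29}{14}\sqrt{\frac37}+\frac{3\sqrt3}8\right)<0.85 .
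\]
For $P=(a^2-1)/\sqrt2$, take $r=-e^{-a^2/2}/\sqrt2$. Using $\mathbb E[(1-e^{-ba^2})/a^2]=\sqrt{1+2b}-1$, we get
\[
\Gamma=-\frac{11}6+\frac{37}{12}\sqrt2-\frac{35}{36}\sqrt3<0.85 .
\]
The form \eqref{A2} does not couple even and odd functions, so the two bounds can be added. In terms of the normalized Hermite coefficients $\phi_j$,
\begin{equation}
\label{A3}
\nu_0\,\mathcal E(\phi)\ge\tfrac{15}8\left(\phi_1^2+\phi_2^2\right)+\tfrac78\sum_{j\ge3}\phi_j^2,
\end{equation}
since $\nu_0>\frac78$ and $\nu_0(1+1/0.85)>\frac{15}8$.

\emph{The average over directions.} Insert \eqref{A3} into \eqref{A1}. The resulting form preserves the total Hermite degree $N$ and is invariant under rotations. Each $\ell$ occurs only once in a given degree, so the form is diagonal, as in \eqref{minor}. For a polynomial of type $(N,\ell)$, let $p_j$ be the fraction of its squared norm that has Hermite degree $j$ in $a$, averaged over $\widehat{\boldsymbol\sigma}$. The terms $j=0$ and $j=N$ do not contribute to \eqref{A1}. Therefore
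\begin{equation}
\label{A4}
\Lambda_{N\ell}=\begin{cases}\frac{15}8(1-p_0-p_N),&N=2,3,\\[2pt]
\frac78(1-p_0-p_N)+p_1+p_2,&N\ge4 .\end{cases}
\end{equation}
Identify each Hermite polynomial with its leading homogeneous part. The projections on $j=N$ and $j=0$ then amount to setting $\mathbf y=\mathbf0$ and $a=0$. Their angular averages are the integrals familiar from Maxwell molecules,
\begin{equation}
\label{A5}
p_N=\int_0^1\dd x\,x^NP_\ell(x),\qquad p_0=\int_0^1\dd x\,(1-x^2)^{N/2}P_\ell\big(\sqrt{1-x^2}\big),
\end{equation}
where $P_\ell$ is the Legendre polynomial. They give $\Lambda_{22}=\frac34$, $\Lambda_{31}=\frac12$ and $\Lambda_{33}=\frac98$.

To evaluate $p_1+p_2$, fix $\widehat{\boldsymbol\sigma}$ and average instead over the basis $c^N\Theta_m(a/c)e^{im\vartheta}$, $|m|\le\ell$. Here $\Theta_m$ are the normalized associated Legendre functions and $\vartheta$ is the azimuth. The Hermite polynomial with leading part $a^j|\mathbf y|^{n}e^{im\vartheta}$ has squared norm $j!\,\mathcal N_{nm}$, where
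\[
\mathcal N_{nm}=2^n\left(\tfrac{n+m}2\right)!\left(\tfrac{n-m}2\right)! .
\]
Only even values of $\ell-m$ contribute to $p_0$ and $p_2$. Their contributions to $p_0$ are $p_0^{(m)}\propto\Theta_m(0)^2\mathcal N_{Nm}$. For such $m$, let $U=\ell(\ell+1)-m^2\ge|m|$. Legendre's equation and the ladder relations give
\[
\Theta_m''(0)=-U\Theta_m(0),\qquad\Theta_{m\pm1}'(0)^2=(U\mp m)\Theta_m(0)^2 .
\]
In particular, the coefficient of $a^2|\mathbf y|^{N-2}$ is $\frac12(N-U)\Theta_m(0)$. Odd values of $\ell-m$ contribute to $p_1$, and we share each such contribution equally between its two neighbors. Then
\begin{align}
p_1+p_2&=\frac12\sum_mp_0^{(m)}\left[\frac{U-m}{N-m}+\frac{U+m}{N+m}+\frac{(N-U)^2}{N^2-m^2}\right]\nonumber\\
\label{A6}
&=\frac{p_0}2+\sum_mp_0^{(m)}\frac{U^2-m^2}{2(N^2-m^2)}\ \ge\ \frac{p_0}2 .
\end{align}
Fractions $0/0$, which occur for $|m|=N$, stand for absent terms. For $N\ge4$, Eqs.~\eqref{A4}--\eqref{A6} yield
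\[
\Lambda_{N\ell}\ge\frac78\,\frac N{N+1}-\frac38\int_0^1\dd x\,(1-x^2)^{N/2}.
\]
The right side increases with $N$. It equals $\frac12$ for $N=4$ and $\frac{81}{140}>\frac47$ for $N=6$. For $(N,\ell)=(4,2)$ we have $p_4=\frac4{35}$, $p_0=\frac{44}{105}$ and $p_0^{(0)}=\frac2{11}p_0$. Hence $p_1+p_2=\frac{31}{105}$ and $\Lambda_{42}=\frac{197}{280}>\frac7{10}$. This proves \eqref{Lam}.

\section{Transport coefficients in the absence of drag}
\label{appB}

Let $S^{(r)}_{\ell+1/2}(c^2/2)$ be the Sonine polynomials. The function $M\sum_rz^rS^{(r)}_{\ell+1/2}$ equals $(1-z)^{-\ell}$ times a Gaussian of variance $1-z$. Let $\mathbf c$ follow this Gaussian and let $\mathbf c_1$ follow $M$. Put $\mathbf u=\mathbf c-\mathbf c_1$ and $\mathbf G=\frac12(\mathbf c+\mathbf c_1)$.

Hard spheres scatter isotropically at a rate proportional to $|\mathbf u|$. The mean changes of the pair sums of $B_{ij}$ and $A_i$ in a collision are proportional to $B_{ij}(\mathbf u)$ and $B_{ij}(\mathbf u)G_j$. At fixed $\mathbf u$, the means of $\mathbf c$ and $\mathbf G$ are $(1-z)\mathbf u/(2-z)$ and $-z\mathbf u/(4-2z)$. Their covariances are isotropic and vanish on contraction with $B_{ij}(\mathbf u)$. Since the mean of $|\mathbf u|^5$ is proportional to $(2-z)^{5/2}$,
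\begin{align*}
\sum_rz^r\la S^{(r)}_{5/2}B,LB\ra&\propto\sqrt{1-z/2},\\
\sum_rz^r\la S^{(r)}_{3/2}c_x,LA\ra&\propto z\sqrt{1-z/2},
\end{align*}
in agreement with the tabulated brackets \cite{CC70}.

Write $\sqrt{1-z/2}=\sum b_rz^r$. Then $b_1=-\frac14$, $b_2=-\frac1{32}$ and $|b_{r+1}|\le\frac12|b_r|$, so $\sum_{r\ge1}b_r^2<0.064$. The squared norms of the Sonine functions increase with $r$, and the first relevant ratios are $\frac72$ and $\frac74$. By Parseval's identity, the variances of the two spectral measures of Section \ref{sec4}, divided by $\bar x^2$, are below $\frac27\times0.064$ and $\frac47\times0.064$. Equation \eqref{ident} at $z=0$, with $x\ge\frac12$, now gives
\[
\eta^*(0)-1\le2\times\tfrac27\times0.064<0.04,\qquad\kappa^*(0)-1\le\tfrac43\times\tfrac47\times0.064<0.05 .
\]

\section{The resolvent at large wave numbers}
\label{appC}

Let $\R_0=(s+\bar\nu+ikc_x)^{-1}$ with $\mathrm{Re}\,s\ge0$, so that $\|\R_0\|\le1/\nu_0$. For polynomials $P$ and $Q$,
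\[
k\la P,\R_0Q\ra=\int_0^\infty\dd t\,e^{-st/k}\la P,e^{-t\bar\nu/k-itc_x}Q\ra .
\]
Two integrations by parts in $c_x$ bound the integrand by $\mathrm{const}/(1+t^2)$, uniformly in $k$ and $s$. Dominated convergence gives \eqref{free} for $\R_0$.

Take any sequence $(k,s)$ with $k\to\infty$. Integration over $c_x$ shows that $\sqrt k\,\R_0Q$ and $\sqrt k\,\R_0^\dagger P$ are bounded in norm. By the preceding paragraph, they tend weakly to zero. Also, $\R_0^\dagger\to0$ strongly, since polynomials are dense. As $K$ is compact, $\|K\R_0\|\to0$ and $\sqrt k\,\|K\R_0Q\|\to0$. The identity
\[
\R-\R_0=\R_0(1-K\R_0)^{-1}K\R_0
\]
then gives $k\la P,(\R-\R_0)Q\ra\to0$, which proves \eqref{free}. It also gives $\sqrt k\,\|(\R-\R_0)Q\|\to0$, and the same holds for the adjoints.

For Eq.~\eqref{der} we use a commutator, as in Mourre's method \cite{M81}. Let $\mathcal D=\partial/\partial c_x-c_x/2$, which is antisymmetric and becomes the ordinary derivative after multiplication by $M^{1/2}$. In that representation, with $\mathbf u$ and $\mathbf G$ as in \ref{appB}, the kernel of $K$ is a linear combination of \cite{C88}
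\[
|\mathbf u|^{-1}e^{-|\mathbf u|^2/8-(\mathbf G\cdot\mathbf u)^2/2|\mathbf u|^2}\qquad\text{and}\qquad|\mathbf u|\,e^{-|\mathbf u|^2/8-G^2/2}.
\]
The kernel of $K'=[\mathcal D,K]$ is obtained by differentiating with respect to $G_x$. It is bounded by kernels of the same form with smaller exponents, so $K'$ is compact by the same argument as $K$. With $\bar\nu'=\partial\bar\nu/\partial c_x$, we have
\[
ik\,\partial_s\R=[\mathcal D,\R]+\R(\bar\nu'-K')\R .
\]
Take the $c_y$ matrix element and multiply by $k$. Let $s=i\omega$, $k\to\infty$ and $\omega/k\to0$. By \eqref{free}, the commutator term tends to $-iI_1(0)=-i$. The term with $K'$ tends to zero by compactness. Since $|\bar\nu'|\le\mathrm{const}\times|c_x|$, the remaining term is bounded, up to $o(1)$, by a constant times
\[
\int\dd\mathbf c\,Mc_y^2\,\frac{k\,|c_x|}{\nu_0^2+(\omega+kc_x)^2}=O\!\left(\frac{|\omega|+\ln k}{k}\right).
\]
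This proves Eq.~\eqref{der}.

\end{document}
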